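\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\II}{{\rm II}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
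\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title[K\"ahler--Einstein submanifolds and Severi varieties]{K\"ahler--Einstein submanifolds and \\ Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex submanifold of projective space which is Einstein for the induced Fubini--Study metric is conjectured to be an open subset of a homogeneous variety. Normalize the Einstein constant $\lambda$ so that it equals $n+1$ for a linear space of dimension $n$. We prove the conjecture for $\lambda\geq 3n/4$, in every dimension and codimension, with no completeness assumption. The submanifolds in this range are the linear spaces, the quadrics, the Grassmannian $\Gr(2,5)$, the spinor tenfold and the four Severi varieties, the last four being characterized by $\lambda=3n/4$. The main step is a bound on the codimension of a prime Fano manifold of index at least $3n/4$, obtained from its second fundamental form and from the hyperplanes tangent along its lines.
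\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and manifolds are connected. Points of $\BP V$ are lines in the vector space $V$. A subset of $\BP V$ is nondegenerate if it lies in no hyperplane.

\medskip
We begin with the objects to be classified and their known examples.

\begin{definition}\label{d.Einstein}
Let $V$ be a Hermitian vector space of dimension $N+1$. Equip $\BP^N=\BP V$ with the Fubini--Study form $\omega=\sqrt{-1}\,\p\bar\p\log|v|^2$.
\begin{itemize}
\item[(i)] A complex submanifold $M\subset\BP^N$ of dimension $n\geq1$, not necessarily closed, is an {\em Einstein submanifold} with {\em Einstein constant} $\lambda$ if $\Ric(\omega|_M)=\lambda\,\omega|_M$.
\item[(ii)] Let a compact semisimple group $G$ act transitively on a projective manifold $X$, and let $L$ be an ample $G$-linearized line bundle. The {\em standard embedding} of $(X,L)$ is $X\subset\BP H^0(X,L)^*$, where $H^0(X,L)^*$ carries a $G$-invariant Hermitian form.
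\end{itemize}
\end{definition}

A standard embedding with $-K_X=\lambda L$ is Einstein with constant $\lambda$. For instance, $\lambda=n+1$ for a linear space and $\lambda=n$ for the quadric $Q^n=\{\sum z_i^2=0\}$. These are expected to be the only examples. For complete or compact $M$, the following is \cite[Conjecture 4.2]{LZ} and \cite[Conjecture 1.1]{DS}.

\begin{conjecture}\label{c.LZ}
Every Einstein submanifold of $\BP^N$ is an open subset of a standard embedding in a linear subspace.
\end{conjecture}

The classical evidence is due to Smyth, Chern and Tsukada in case (i) below (\cite{Sm}, \cite{Ch}, \cite{Ts}), and to Hano in case (ii) (\cite{Ha}). For case (iii), see \cite{Og}; it also follows from \cite{KO} and \cite{Hu1}.

\begin{theorem}\label{t.classical}
An Einstein submanifold $M\subset\BP^N$ of dimension $n\geq2$ is an open subset of a linear space or of a quadric in each of the following cases.
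\begin{itemize}
\item[(i)] Its codimension is at most two.
\item[(ii)] It is a complete intersection.
\item[(iii)] Its Einstein constant is at least $n$.
\end{itemize}
\end{theorem}

Hulin showed that $\lambda$ is rational, and positive when $M$ is compact (\cite{Hu1}, \cite{Hu2}). Recent work on the compact case treats surfaces (\cite{CL}), threefolds (\cite{Th}) and toric manifolds (\cite{DS}, \cite{Hn}). To our knowledge, the earlier results which restrict only the Einstein constant cover an interval of values whose length is bounded independently of $n$. Our main result covers the top quarter of the interval $0<\lambda\leq n+1$.

\begin{theorem}\label{t.main}
Let $M\subset\BP^N$ be an Einstein submanifold of dimension $n$ with Einstein constant $\lambda\geq\frac{3n}{4}$. Then $M$ is an open subset of one of the following standard embeddings in a linear subspace.
$$
\begin{array}{l|c|c}
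 & n & \lambda\\ \hline
\text{linear space } \BP^n & n & n+1\\
\text{quadric } Q^n\subset\BP^{n+1} & n & n\\
\text{Grassmannian } \Gr(2,5)\subset\BP^9 & 6 & 5\\
\text{spinor tenfold } \BS_5\subset\BP^{15} & 10 & 8\\ \hline
\text{Veronese surface } v_2(\BP^2)\subset\BP^5 & 2 & 3/2\\
\text{Segre fourfold } \BP^2\times\BP^2\subset\BP^8 & 4 & 3\\
\text{Grassmannian } \Gr(2,6)\subset\BP^{14} & 8 & 6\\
\text{Cayley plane } \BO\BP^2\subset\BP^{26} & 16 & 12
\end{array}
$$
\end{theorem}

The last four entries are the {\em Severi varieties} of \cite{Za}. Thus they are characterized by the local differential-geometric condition $\Ric=\frac{3n}{4}\omega$. If $n\notin\{2,4,6,8,10,16\}$, no Einstein constant lies in the interval $[\frac{3n}{4},n)$. All the varieties in the table are Hermitian symmetric, and the bound $\frac{3n}{4}$ cannot be replaced by $\frac{3n-1}{4}$ without losing this conclusion (Remark \ref{r.sharp}). We do not prove Conjecture \ref{c.LZ} in the remaining range $\lambda<\frac{3n}{4}$.

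The obstacle to extending Theorem \ref{t.classical} (iii) is that Fano manifolds of index less than $n-2$ are not classified. We use the following result of projective geometry in place of a classification.

\begin{definition}\label{d.Fano}
A smooth nondegenerate variety $X\subset\BP^N$ of dimension $n$ is a {\em prime Fano manifold of index} $\lambda>0$ if $\Pic X=\Z\,\sO_X(1)$ and $-K_X=\sO_X(\lambda)$. Its {\em coindex} is $m=n+1-\lambda$.
\end{definition}

\begin{theorem}\label{t.Fano}
Let $X\subset\BP^N$ be a prime Fano manifold of dimension $n$, index $\lambda\geq\frac{3n}{4}$ and coindex $m\geq4$. Then either $N-n\leq m$, or $X$ is isomorphic to $\BO\BP^2$.
\end{theorem}

The inequality $N-n\leq m$ holds for every complete intersection, so Theorem \ref{t.Fano} agrees with the expectation that prime Fano manifolds of large index are complete intersections.

\medskip
In Section \ref{s.Gauss}, we show that an Einstein submanifold of coindex $m\geq2$ satisfies the opposite inequality $N-n>m$. The reason is that its Gauss map is a Veronese map. This use of Calabi's rigidity \cite{Ca} goes back to Hano's work \cite{Ha} on complete intersections.

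Theorem \ref{t.Fano} is proved in Section \ref{s.lines}. If $N-n>m$, then a hyperplane is tangent to $X$ along each line. The second fundamental form at a general point bounds $N$ from above, while Zak's theorem on tangencies, applied to these hyperplanes, bounds it from below. The two bounds leave very few cases. Relations between lines, the second fundamental form and small codimension were studied earlier by Landsberg \cite{La} and by Ionescu and Russo \cite{IR2}.

When $m\leq3$, the classifications of Fujita and Mukai leave five nonhomogeneous candidates, which are linear sections of $\Gr(2,5)$ and $\BS_5$. We exclude them in Section \ref{s.sections} and prove Theorem \ref{t.main} in Section \ref{s.main}.

\section{Preliminaries on secant varieties and Fano manifolds}\label{s.prelim}

\begin{notation}\label{n.basic}
Let $X\subset\BP V=\BP^N$ be a smooth nondegenerate projective variety of dimension $n$ and codimension $c\geq1$. Let $\widehat T\subset V\otimes\sO_X$ be its bundle of affine tangent spaces and put $\sN=(V\otimes\sO_X)/\widehat T$. The bundle $\sN$ is globally generated of rank $c$, and $\det\sN=K_X(n+1)$.

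After trivializing $\sO(1)$ at $x\in X$, we write the second fundamental form as $\II:\Sym^2T_xX\to\sN_x$. A hyperplane $h\in\sN_x^*$ tangent at $x$ has the Hessian $Q_h=h\circ\II$. We denote the tangent and secant varieties by $\Tan X$ and $\Sec X$, and the secant defect by $\delta=2n+1-\dim\Sec X$. For general $x\in X$ and $v\in T_xX$, we have (\cite[Section 5]{GH})
\begin{equation}\label{e.tan}
\dim\Tan X=n+\rk\II(v,\cdot).
\end{equation}
\end{notation}

In the next theorem, (i) is from \cite{FuH}, (ii) and (iii) are from \cite[Chapters I, II and IV]{Za}, (iv) is a consequence of reflexivity (see \cite{Ei}), and (v) is the Barth--Larsen theorem (see \cite[Section 3.2]{Lz}).

\begin{theorem}\label{t.Zak}
In Notation \ref{n.basic}, the following statements hold.
\begin{itemize}
\item[(i)] If $\dim\Tan X<2n$, then $\Tan X=\Sec X$.
\item[(ii)] If a hyperplane is tangent to $X$ along a subvariety $\Gamma$, then $\dim\Gamma\leq c-1$.
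\item[(iii)] If $\Sec X\neq\BP^N$, then $\dim\Sec X\geq\frac{3n}{2}+1$. In case of equality, $X$ is isomorphic to one of the four Severi varieties.
\item[(iv)] For general $x\in X$ and $h\in\sN_x^*$, the hyperplane $h$ is tangent to $X$ along a linear space whose tangent space at $x$ is $\ker Q_h$.
\item[(v)] If $n\geq c+2$, then $\Pic X=\Z\,\sO_X(1)$.
\end{itemize}
\end{theorem}

For $x\in X$, let $\sC_x\subset\BP T_xX$ be the variety of tangent directions of the lines on $X$ through $x$.

\begin{proposition}\label{p.lines}
Let $X$ be a prime Fano manifold of dimension $n\geq6$ and index $\lambda\geq\frac{3n}{4}$, and let $x\in X$ be general.
\begin{itemize}
\item[(i)] The variety $\sC_x$ is smooth, irreducible and nondegenerate, of dimension $\lambda-2$.
\item[(ii)] We have $\Sec\sC_x=\BP T_xX$.
\item[(iii)] Two general points of $X$ lie on an irreducible conic in $X$.
\end{itemize}
\end{proposition}

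\begin{proof}
Assertion (i) holds whenever $\lambda\geq\frac{n+3}{2}$, by \cite[Proposition 1.5, Theorem 2.5]{Hw}. If (ii) failed, Theorem \ref{t.Zak} (iii) for $\sC_x$ would give $n-2\geq\frac32(\lambda-2)+1$, that is, $\lambda\leq\frac{2n}{3}$. Assertion (iii) holds whenever $\lambda>\frac{2n}{3}$, by \cite[Theorem 3.14]{HK}.
\end{proof}

The variety $X$ in Notation \ref{n.basic} is an {\em LQEL manifold} if two general points lie on a quadric of dimension $\delta$ contained in $X$. We need \cite[Proposition 3.2]{IR1} and \cite[Theorems 2.3 and 2.8, Corollary 3.1]{Ru} in the following form.

\begin{theorem}\label{t.LQEL}
In Notation \ref{n.basic}, the following statements hold.
\begin{itemize}
\item[(i)] If two general points of $X$ lie on an irreducible conic in $X$ of anticanonical degree $n+\delta$, then $X$ is an LQEL manifold.
\item[(ii)] If $X$ is an LQEL manifold with $\delta\geq3$, then $2^{\lfloor(\delta-1)/2\rfloor}$ divides $n-\delta$. For general $x$, the variety $\sC_x$ is an LQEL manifold of secant defect $\delta-2$.
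\item[(iii)] The only LQEL manifold with $n=10$ and $\delta=6$ is $\BS_5\subset\BP^{15}$.
\end{itemize}
\end{theorem}

The next two statements are special cases of the main theorems of \cite{Mo} and \cite{Sa}.

\begin{theorem}\label{t.Mok}
If $X$ is a prime Fano manifold and $\sC_x\subset\BP T_xX$ is projectively equivalent to $\BS_5\subset\BP^{15}$ for general $x$, then $X\cong\BO\BP^2$.
\end{theorem}

\begin{theorem}\label{t.Sato}
Let $Z$ be a smooth nonlinear subvariety of projective space, of Picard number one, swept out by linear spaces of dimension $e\geq\frac12\dim Z$. Then $\dim Z=2e$, and $Z$ is isomorphic to a quadric or to $\Gr(2,e+2)$.
\end{theorem}

Finally, we collect the results of Kobayashi--Ochiai, Wi\'sniewski, Fujita and Mukai (\cite{KO}, \cite{Wi}, \cite{Fj}, \cite{Mu}).

\begin{theorem}\label{t.index}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$, with $-K_X=\lambda L$ for a positive integer $\lambda$. Put $m=n+1-\lambda$.
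\begin{itemize}
\item[(i)] We have $m\geq0$. If $m=0$ or $m=1$, then $(X,L)$ is $(\BP^n,\sO(1))$ or $(Q^n,\sO(1))$, respectively.
\item[(ii)] If $\lambda>\frac n2+1$, then $X$ has Picard number one.
\item[(iii)] If $m=2$, $n\geq4$ and $L$ is very ample, then $|L|$ embeds $X$ as a complete intersection, as $\BP^2\times\BP^2$, or as a linear section of $\Gr(2,5)$ of codimension at most two.
\item[(iv)] If $m=3$, $n\geq8$ and $L$ is very ample, then $|L|$ embeds $X$ as a complete intersection, as $\Gr(2,6)$, or as a linear section of $\BS_5$ of codimension at most two.
\end{itemize}
\end{theorem}

\section{Gauss maps of Einstein submanifolds}\label{s.Gauss}

Let $\varphi:X\to\BP V$ be a holomorphic immersion of an $n$-dimensional manifold. For a local holomorphic lift $F$ of $\varphi$ to $V\setminus\{0\}$ and local coordinates on $X$, put
$$\gamma=F\wedge\p_1F\wedge\cdots\wedge\p_nF\in\wedge^{n+1}V.$$
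The class $[\gamma]$ is the Gauss map in Pl\"ucker coordinates. Computing the Gram determinant gives
$$|\gamma|^2=|F|^{2(n+1)}\det(\p_i\bar\p_j\log|F|^2),$$
and therefore
\begin{equation}\label{e.Gauss}
\sqrt{-1}\,\p\bar\p\log|\gamma|^2=(n+1)\varphi^*\omega-\Ric(\varphi^*\omega).
\end{equation}
The left side is the curvature form of $\det\sN$ for the quotient metric.

\begin{proposition}\label{p.Gauss}
Let $\varphi:X\to\BP V=\BP^{n+c}$ be a nondegenerate holomorphic immersion of a compact manifold of dimension $n$. Suppose that $\varphi^*\omega$ is Einstein with constant $\lambda=n+1-m>0$, where $m\geq2$ is an integer. Then
\begin{itemize}
\item[(i)] there is an injective linear map $J$, from the span in $\Sym^mV$ of the vectors $F(x)^m$ to $\wedge^{n+1}V$, such that $[\gamma(x)]=[J(F(x)^m)]$ for all $x\in X$;
\item[(ii)] $\varphi$ is an embedding; and
\item[(iii)] $c>m$.
\end{itemize}
\end{proposition}

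\begin{proof}
By \eqref{e.Gauss}, the function $\log|\gamma|^2-m\log|F|^2$ is pluriharmonic. On a coordinate ball, we may thus multiply $\gamma$ by a nowhere vanishing holomorphic function to obtain $|\gamma|^2=|F|^{2m}$. Polarization gives
$$\langle\gamma(x),\gamma(y)\rangle=\langle F(x),F(y)\rangle^m=\langle F(x)^m,F(y)^m\rangle.$$
So $F(x)^m\mapsto\gamma(x)$ extends to a linear isometry $J$ between the two spans. By analytic continuation, the spans do not change when $x$ ranges over all of $X$, and (i) holds everywhere.

Suppose that $\varphi(x)=\varphi(x')$. By (i), the branches of $\varphi(X)$ at $x$ and $x'$ have the same tangent space. In suitable affine coordinates $(u,w)$ centered at this point, they are graphs $w=f_1(u)$ and $w=f_2(u)$. The partial derivatives of $f_j$ are ratios of Pl\"ucker coordinates of the tangent space. Hence (i) gives a matrix $A(u,w)$, holomorphic near the origin, with ${\rm d}f_j=A(u,f_j)\,{\rm d}u$ for both $j$. Uniqueness for ordinary differential equations along rays gives $f_1=f_2$. Thus $\varphi(X)$ is smooth and $\varphi$ is a covering of it. The manifold $\varphi(X)$ is Fano, hence simply connected. This proves (ii).

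Let $h_j$ be the Hilbert function of a general $j$-dimensional linear section of $X$. By (i),
\begin{equation}\label{e.upper}
h_n(m)\leq\dim\wedge^{n+1}V=\binom{n+c+1}{c}.
\end{equation}
On the other hand, $h_j(k)-h_j(k-1)\geq h_{j-1}(k)$. The zero-dimensional section spans $\BP^c$, so $h_0(k)\geq c+1$ for $k\geq1$. It follows that $\sum_k h_n(k)t^k$ dominates $(1+ct)/(1-t)^{n+1}$ coefficientwise, which means that
\begin{equation}\label{e.lower}
h_n(m)\geq\binom{n+m}{n}+c\binom{n+m-1}{n}.
\end{equation}
Since $m\geq2$, this contradicts \eqref{e.upper} if $c\leq1$. If $2\leq c\leq m$, then $c>\frac{n+c}{n+1}$, and the right side of \eqref{e.lower} is at least
$$\binom{n+c}{c}+c\binom{n+c-1}{c-1}>\binom{n+c}{c}+\binom{n+c}{c-1}=\binom{n+c+1}{c}.$$
This again contradicts \eqref{e.upper}, proving (iii).
\end{proof}

\section{Hyperplanes tangent along lines}\label{s.lines}

No metric is used in this section.

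\begin{notation}\label{n.lines}
Let $X\subset\BP^{n+c}$ be as in Theorem \ref{t.Fano}. The hypotheses say that
\begin{equation}\label{e.range}
m\geq4,\qquad n\geq4m-4.
\end{equation}
Fix a general point $x\in X$ and write $\sC=\sC_x$. By Proposition \ref{p.lines}, it is smooth, irreducible and nondegenerate, of dimension $p=n-1-m$ and codimension $m$ in $\BP T_xX$. As $p\geq3m-5\geq m+2$, Theorem \ref{t.Zak} (v) gives $\Pic\sC=\Z\,\sO_{\sC}(1)$.

For a line $\ell\subset X$, let $K_\ell=H^0(\ell,\sN^*|_\ell)\subset V^*$. Its nonzero elements are the hyperplanes tangent to $X$ along $\ell$. Since $\sC$ is irreducible, exactly one irreducible component of the space of lines covers $X$. Let $\sM$ be a dense open subset of this component on which $\dim K_\ell$ has a constant value $c-\mu$. The bundle $\sN|_\ell$ is globally generated of degree $m$, and $\mu$ is the number of its nontrivial summands. Hence $\mu\leq m$.
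\end{notation}

\begin{lemma}\label{l.secant}
In Notation \ref{n.lines}, we have $\dim\Sec X\leq n+2\mu-1$.
\end{lemma}

\begin{proof}
Let $z\in T_xX$ be a nonzero vector tangent to a line $\ell\in\sM$. An element $h\in K_\ell$ annihilates $\widehat T$ along $\ell$. Differentiating along $\ell$ gives $Q_h(z,\cdot)=0$. Therefore $\rk\II(z,\cdot)\leq\mu$. Also, $\II(z,z)=0$.

By Proposition \ref{p.lines} (ii), a general $v\in T_xX$ is a sum $z+z'$ of two such vectors. The images of $\II(z,\cdot)$ and $\II(z',\cdot)$ both contain $\II(z,z')=\frac12\II(v,v)$, which is nonzero because $X$ is not linear. Thus $\rk\II(v,\cdot)\leq2\mu-1<n$. Now apply \eqref{e.tan} and Theorem \ref{t.Zak} (i).
\end{proof}

Suppose from now on that $c>m$. Then $K_\ell\neq0$, and
$$\sI=\{(y,\ell,[h])\mid \ell\in\sM,\ y\in\ell,\ [h]\in\BP K_\ell\}$$
is an irreducible variety of dimension $n+p+c-\mu-1$. Let $\theta$ be the codimension of the image of the map $\sI\to\BP\sN^*$ which forgets $\ell$. The general fiber of this map has dimension
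\begin{equation}\label{e.e}
e=p-\mu+\theta.
\end{equation}

\begin{lemma}\label{l.contact}
Assume that $c>m$.
\begin{itemize}
\item[(i)] We have $e\leq c-2$. If equality holds, then $\sC$ is swept out by linear spaces of dimension $e$.
\item[(ii)] If $\theta=0$, then for general $h\in\sN_x^*$ the linear space $\Lambda_h=\BP(\ker Q_h)$ lies in $\sC$ and has dimension $e$. It consists of the directions of the lines $\ell\ni x$ with $h\in K_\ell$. These linear spaces sweep out $\sC$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a general point $[h]$ of the image of $\sI\to\BP V^*$ and an irreducible component $\sI_h$ of its fiber. Let $\Gamma$ be the closure of the image of $\sI_h$ in $X$. It is a union of lines along which $h$ is tangent, so $\dim\Gamma\leq c-1$ by Theorem \ref{t.Zak} (ii).

A general point of $\sI_h$ is a general point of $\sI$. Hence the general fiber of $\sI_h\to\Gamma$ has dimension $e$, and the corresponding lines through a general point of $\Gamma$ sweep out a subvariety of $\Gamma$ of dimension $e+1$. This gives $e+1\leq c-1$. If equality holds, two general points of $\Gamma$ are joined by a line in $\Gamma$, so $\Gamma$ is a linear space of dimension $e+1$. A general line of $\sM$ lies in such a space. This proves (i).

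If $\theta=0$, then for general $(x,\ell,[h])\in\sI$ the element $h$ is general in $\sN_x^*$. By Theorem \ref{t.Zak} (iv), every point of $\Lambda_h$ is the direction of a line $\ell'\subset X$ with $h\in K_{\ell'}$. Conversely, the direction of any such line lies in $\Lambda_h$, as in the proof of Lemma \ref{l.secant}. So the fiber of $\sI$ over $(x,[h])$ is a nonempty open subset of $\Lambda_h$. Thus $\dim\Lambda_h=e$, and $\Lambda_h$ contains the direction of $\ell$, which is a general point of $\sC$.
\end{proof}

\begin{lemma}\label{l.theta}
If $c>m$ and $\mu=m$, then $\theta\geq1$.
\end{lemma}

\begin{proof}
Suppose that $\theta=0$. By Lemma \ref{l.contact} (ii), the variety $\sC$ is swept out by linear spaces of dimension $e=n-2m-1$. We have $2e-p=n-3m-1$, so Theorem \ref{t.Sato} gives $n\leq3m+1$. By \eqref{e.range}, the pair $(m,n)$ is $(5,16)$, $(4,13)$ or $(4,12)$.

In the first two cases $p=2e$. Since $\sC$ contains lines and has codimension $m>1$, it is not a quadric. So it is the Pl\"ucker embedding of $\Gr(2,7)$ or $\Gr(2,6)$, projected isomorphically to $\BP^{15}$ or $\BP^{12}$, respectively. This is impossible, because the secant varieties of these Grassmannians have dimensions $17$ and $13$.

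In the third case, $\sC\subset\BP^{11}$ has dimension $7$. For general $h$, the quadric $Q_h$ has rank $8$, contains $\sC$, and has vertex $\Lambda=\Lambda_h\cong\BP^3$. Put
$$\sS=N_{\Lambda/\sC}(-1)\subset(T_xX/\ker Q_h)\otimes\sO_\Lambda,$$
a subbundle of rank $4$. Let $z(t)$ be an arc in the affine cone over $\sC$ with $z(0)\in\ker Q_h$. Differentiating $Q_h(z(t),z(t))=0$ twice gives $Q_h(z'(0),z'(0))=0$. Thus $\sS$ is maximal isotropic, and there is an exact sequence
$$0\to\sS\to\sO_\Lambda^{\oplus8}\to\sS^*\to0.$$
It yields $c_1(\sS)^2=2c_2(\sS)$, so $\deg\sS$ is even. Moreover, $\deg\sS\leq0$. Since the spaces $\Lambda_h$ sweep out $\sC$, the bundle $N_{\Lambda/\sC}=\sS(1)$ is generically generated by its sections. Its degree is therefore $0$, $2$ or $4$. By adjunction, $\sC$ is a prime Fano manifold of index $4$, $6$ or $8$, respectively. In the last two cases, Theorem \ref{t.index} (i) and (iii) show that $\sC$ has codimension at most two, whereas its codimension is $4$.

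So $N_{\Lambda/\sC}$ is generically generated of degree $0$, hence trivial. The spaces $\Lambda_h$ then form a family of dimension $4$, and only finitely many of them pass through a general point of $\sC$. If this point is the direction of $\ell$, they are parametrized by an open subset of the irreducible variety $\BP K_\ell$, so there is exactly one. The total space of the family thus maps birationally to $\sC$. This map is \'etale along a general member, because the Kodaira--Spencer map is a generically surjective map between trivial bundles of rank $4$. Consequently, the induced rational map from $\sC$ to the parameter space is a morphism near a general $\Lambda$. The closure of the inverse image of a general divisor of the parameter space is a nonzero effective divisor disjoint from $\Lambda$. This contradicts $\Pic\sC=\Z\,\sO_{\sC}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Fano}]
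Assume that $c>m$. By Lemma \ref{l.secant} and \eqref{e.range},
$$\dim\Sec X\leq n+2m-1\leq\tfrac{3n}{2}+1.$$
If $\Sec X\neq\BP^N$, then $X$ is isomorphic to a Severi variety by Theorem \ref{t.Zak} (iii). As $n\geq12$, it is $\BO\BP^2$.

Suppose that $\Sec X=\BP^N$. Then $c\leq2\mu-1$ by Lemma \ref{l.secant}. Lemma \ref{l.contact} (i) and \eqref{e.e} give
$$n+\theta\leq m+\mu+c-1\leq m+3\mu-2.$$
Since $n\geq4m-4$ and $\mu\leq m$, we get $\mu=m$. Put $\varepsilon=2m-1-c\geq0$. The first inequality becomes
\begin{equation}\label{e.slack}
n+\theta+\varepsilon\leq4m-2,
\end{equation}
and $\theta\geq1$ by Lemma \ref{l.theta}.

If $\varepsilon\geq1$, then \eqref{e.range} and \eqref{e.slack} force $n=4m-4$ and $\theta=\varepsilon=1$. In that case $e=2m-4=c-2$, so $\sC$ is swept out by linear spaces of dimension $2m-4$, by Lemma \ref{l.contact} (i). But $2(2m-4)>3m-5=\dim\sC$, contrary to Theorem \ref{t.Sato}.

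Therefore $c=2m-1$. The secant defect of $X$ is
$$\delta=n+1-c=n+2-2m=2\lambda-n,$$
and conics have anticanonical degree $2\lambda=n+\delta$. By Proposition \ref{p.lines} (iii) and Theorem \ref{t.LQEL} (i), the variety $X$ is an LQEL manifold. We have $n-\delta=2m-2$, and $\delta\geq2m-2\geq6$ by \eqref{e.range}. By Theorem \ref{t.LQEL} (ii), the number $2^{\lfloor(\delta-1)/2\rfloor}$ divides $2m-2$. In particular $2^{m-2}$ divides $2m-2$, which for $m\geq4$ happens only when $m=5$. Then $\delta=8$ and $n=16$. So $\sC$ is an LQEL manifold of dimension $10$ and secant defect $6$. It is $\BS_5\subset\BP^{15}$ by Theorem \ref{t.LQEL} (iii), and $X\cong\BO\BP^2$ by Theorem \ref{t.Mok}.
\end{proof}

\section{Linear sections of $\Gr(2,5)$ and of the spinor tenfold}\label{s.sections}

By Matsushima's theorem \cite{Ma}, the group $\Aut^0(X)$ of a K\"ahler--Einstein Fano manifold is reductive, and the identity component of the isometry group is a maximal compact subgroup of it. We use two standard consequences.

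\begin{lemma}\label{l.unipotent}
A K\"ahler--Einstein Fano manifold $X$ on which a vector group acts algebraically with an open orbit is homogeneous.
\end{lemma}

\begin{proof}
A maximal unipotent subgroup $U$ of the reductive group $\Aut^0(X)$ has an open orbit. So any two $U$-invariant sections of $-kK_X$ are proportional, and $H^0(X,-kK_X)$ is irreducible for all large $k$. Its restriction to a closed orbit is nonzero, hence injective. The closed orbit is therefore all of $X$.
\end{proof}

\begin{lemma}\label{l.invariant}
Let $\varphi:X\to\BP V$ be a nondegenerate holomorphic immersion of a Fano manifold such that $\varphi^*\omega$ is Einstein. Put $L=\varphi^*\sO(1)$. Suppose that a compact connected group $G$ acts on $(X,L)$ and that $H^0(X,L)$ is an irreducible $G$-module. After composing $\varphi$ with an automorphism of $X$, we have $V=H^0(X,L)^*$ with a $G$-invariant Hermitian form.
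\end{lemma}

\begin{proof}
Maximal compact subgroups of $\Aut^0(X)$ are conjugate, so we may assume that $G$ preserves $\varphi^*\omega$. A Hermitian metric on $L$ is determined by its curvature up to a positive constant. As $G$ is compact, it preserves the metric on $L$ induced by $\varphi$. Let $s_0,\ldots,s_N$ be an orthonormal basis of $V^*\subset H^0(X,L)$. By polarization, the metric on $L$ determines the tensor $\sum s_j\otimes\bar s_j$, which is therefore $G$-invariant. The assertion follows from Schur's lemma.
\end{proof}

One of the candidates has a reductive automorphism group, and we treat it by a computation.

\begin{notation}\label{n.octonion}
Let $\BO$ be the complexified octonions, with the complex bilinear form $(\cdot,\cdot)$ and the Hermitian form extending the real inner product. Let $a\mapsto a^*$ be the complex linear extension of octonionic conjugation, and let $\BO_0\subset\BO$ be the imaginary part. The standard embedding of the spinor tenfold is
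$$\BS_5=\{[a,b]\in\BP(\BO\oplus\BO)\mid aa^*=bb^*=0,\ ab^*=0\}.$$
It is preserved by the compact group $G_2\times{\rm U}(2)$, acting unitarily on $\BO\oplus\BO=\BO\otimes\C^2$. Put
$$Y=\BS_5\cap\BP(\BO_0\oplus\BO_0).$$
This is one of Pasquier's two-orbit varieties (\cite{Pa}, \cite{BFM}).
\end{notation}

\begin{lemma}\label{l.octonion}
The variety $Y$ is a smooth linear section of $\BS_5$ of codimension two, and $\Aut^0(Y)$ is reductive. No immersion of $Y$ given by sections of $\sO_Y(1)$ induces an Einstein metric.
\end{lemma}

\begin{proof}
Identify $\BO\oplus\BO$ with its dual by the bilinear form. The linear forms defining $Y$ in $\BS_5$ are then the orthonormal vectors $h_1=(1,0)$ and $h_2=(0,1)$. Differentiating the equations of $\BS_5$, we see that its conormal space $E_y=\sN^*_{\BS_5,y}$ at $y=[a,b]$ is spanned by
$$(a,0),\qquad(0,b),\qquad(ub,u^*a)\quad\text{for }u\in\BO.$$
For $y\in Y$, let $B(y)$ be the Gram matrix of the components of $h_1,h_2$ Hermitian orthogonal to $E_y$.

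First let $y=[a,0]$. Then $E_y=\C a\oplus\BO a$. The vector $h_1$ is orthogonal to $E_y$, since $a$ is imaginary. The subspace $\BO a\subset\BO$ is maximal isotropic, so its Hermitian complement is its complex conjugate. The real vector $1$ therefore has a component of squared length $\frac12$ in each of them. Hence
\begin{equation}\label{e.half}
\det B([a,0])=\tfrac12.
\end{equation}
In particular, the intersection defining $Y$ is transverse at $[a,0]$. This point lies on the unique closed orbit of the complexified group in $\BP(\BO_0\otimes\C^2)$, so the intersection is transverse everywhere. The space $H^0(Y,\sO_Y(1))=(\BO_0\otimes\C^2)^*$ is an irreducible representation of $G_2\times{\rm U}(2)$. Thus $\Aut^0(Y)$ has a faithful irreducible projective representation, and is reductive.

By Lemma \ref{l.invariant}, it remains to show that the metric induced on $Y$ from $\BP(\BO\oplus\BO)$ is not Einstein. Restriction of linear forms identifies $E_y$ with the conormal space of $Y\subset\BP(\BO_0\oplus\BO_0)$. For $\eta\in\wedge^5E_y$, the restriction of $\eta$ has squared length
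$$|h_1\wedge h_2\wedge\eta|^2=\det B(y)\,|\eta|^2.$$
Both $\BS_5$ and $Y$ have coindex $3$. If $Y$ were Einstein, then by \eqref{e.Gauss} the two metrics on $\det E^*|_Y$ would both have curvature $3\omega$. So $\det B$ would be constant.

Take standard imaginary units $e_1,e_2,e_4$, with $e_4$ orthogonal to $e_1$, $e_2$ and $e_1e_2$. Put
$$a=e_1+\sqrt{-1}\,e_2,\qquad b=e_4-\sqrt{-1}\,e_2(e_1e_4).$$
Left multiplications by $e_1$ and $e_2$ anticommute, which gives $ab=0$. Also $a^2=b^2=0$, so $y=[a,b]\in Y$. The vectors $a,b$ are Hermitian orthogonal and have the same length. The stabilizer in $G_2$ of the null subalgebra $\C a+\C b$ acts on it as its full unitary group. Hence the stabilizer of $(a,b)$ in $G_2\times{\rm U}(2)$ acts irreducibly on $\C h_1+\C h_2$, and $B(y)=t\cdot{\rm Id}$ for a real number $t$. The subspace $E_y$ is defined over $\Q(\sqrt{-1})$, so $t$ is rational. Therefore $\det B(y)=t^2\neq\frac12$. In view of \eqref{e.half}, the function $\det B$ is not constant.
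\end{proof}

\begin{proposition}\label{p.sections}
Let $X$ be a smooth linear section of codimension one or two of $\Gr(2,5)$ or of $\BS_5$. No immersion of $X$ given by sections of $\sO_X(1)$ induces an Einstein metric.
\end{proposition}

\begin{proof}
Up to isomorphism, $\Gr(2,5)$ has one smooth linear section in each of these codimensions (\cite{Fj}). The variety $\BS_5$ has one in codimension one and exactly two in codimension two (\cite{Ku}). None of these five varieties occurs in the list of rational homogeneous spaces.

The two sections of $\Gr(2,5)$, the hyperplane section of $\BS_5$, and one of its two sections of codimension two are equivariant compactifications of vector groups (\cite{FH}; see also \cite{FM}). By Lemma \ref{l.unipotent}, these four varieties have no K\"ahler--Einstein metric. The proof of that lemma also shows that their automorphism groups are not reductive. So the fifth variety is $Y$, and Lemma \ref{l.octonion} applies.
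\end{proof}

\section{Einstein submanifolds with large Einstein constant}\label{s.main}

To pass from a local submanifold to a compact one, we use Hulin's extension theorem \cite{Hu1}.

\begin{theorem}\label{t.Hulin}
Every germ of an Einstein submanifold of $\BP^N$ extends to a holomorphic isometric immersion $X\to\BP^N$ of a complete K\"ahler--Einstein manifold of the same dimension.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Replacing $\BP^N$ by the linear span of $M$, we may assume that $M$ is nondegenerate. Let $\varphi:X\to\BP^N$ extend a germ of $M$ as in Theorem \ref{t.Hulin}. Since $\lambda>0$, Myers' theorem shows that $X$ is compact, hence Fano. By analytic continuation, $M\subset\varphi(X)$. Put $L=\varphi^*\sO(1)$. By Lemma \ref{l.invariant} and the Borel--Weil theorem, it is enough to show that the polarized manifold $(X,L)$ is one of those in the table.

The group $\Pic X=H^2(X,\Z)$ is free. Write $L=aH$ with $a\geq1$ and $H$ primitive. Then $-K_X=a\lambda H$, and $a\lambda$ is an integer. If $a\geq2$, Theorem \ref{t.index} (i) gives $\frac{3n}{2}\leq a\lambda\leq n+1$. This forces $n\leq2$, $a\lambda=n+1$ and $a=2$, so $(X,L)$ is the conic or the Veronese surface.

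Now let $a=1$. Then $m=n+1-\lambda$ is an integer with $n\geq4m-4$. If $m\leq1$, we conclude by Theorem \ref{t.index} (i). Assume that $m\geq2$. By Proposition \ref{p.Gauss}, the map $\varphi$ is an embedding and $N-n>m$. In particular, $L$ is very ample and $|L|$ embeds $X$ with codimension greater than $m$. A complete intersection of degrees $d_1,\ldots,d_r\geq2$ has $m=\sum(d_i-1)\geq r$. So the image of $X$ under $|L|$ is not a complete intersection.

If $m=2$, then $n\geq4$. Theorem \ref{t.index} (iii) and Proposition \ref{p.sections} leave only $\Gr(2,5)$ and $\BP^2\times\BP^2$. If $m=3$, then $n\geq8$. Theorem \ref{t.index} (iv) and Proposition \ref{p.sections} leave only $\BS_5$ and $\Gr(2,6)$. If $m\geq4$, then $n\geq12$ and $\lambda>\frac n2+1$. By Theorem \ref{t.index} (ii) and the primitivity of $L$, the variety $X\subset\BP^N$ is a prime Fano manifold. Theorem \ref{t.Fano} gives $X\cong\BO\BP^2$, with $L$ the ample generator of its Picard group.
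\end{proof}

\begin{remark}\label{r.sharp}
General hyperplane sections of $\BP^2\times\BP^2$, $\Gr(2,6)$ and $\BO\BP^2$ are homogeneous under ${\rm SL}_3$, ${\rm Sp}_6$ and $F_4$, respectively. Their standard embeddings are Einstein with $(n,\lambda)=(3,2)$, $(7,5)$ and $(15,11)$. In all three cases $\lambda=\frac{3n-1}{4}$, and none of them is Hermitian symmetric.
\end{remark}

\end{document}
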